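\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{The Front of an Infinite Cascade of Branching\\
Brownian Motions in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

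\begin{abstract}
We consider a cascading branching Brownian motion with infinitely many types,
whose birth and death rates fluctuate independently across types and in time.
For types of order $t$, the fronts converge on the scale $t^{1/3}$, jointly in
time and type. The limit is obtained from the directed landscape by charging each
path a multiple of the Dirichlet energy of its convex minorant. Its one-point laws
run continuously from the GUE to the GSE Tracy--Widom law, and the Bramson delay
becomes random and of order $t^{1/3}$. This holds whenever the underlying directed
polymer has KPZ scaling, and in particular for explicit log-gamma environments
that realize every member of the family. For general environments, the front of a
type $k\le t^{3/7-\eps}$ is governed by the largest eigenvalue of a GUE matrix of
size $k+1$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

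The rightmost particle of a standard branching Brownian motion (BBM) lies at
\[
\sqrt2\,t-\frac{3}{2\sqrt2}\log t+O_{\Pp}(1),
\]
see \cite{Bramson78,LS87}. The level above which one particle is expected lies
$(\log t)/\sqrt2$ further to the right. We call this gap the Bramson delay. It
arises because a line of descent cannot pass through regions where the expected
population is small.

In a cascading family, type $k$ gives rise to type $k+1$ by irreversible mutation.
If all types are standard BBMs, each mutation advances the front by
$(\log t)/\sqrt2$. Belloum \cite{Belloum} proved this for one mutation, together
with the convergence of the extremal process, and conjectured it in general.
Stavrianidi \cite{Stavrianidi} located the front for any fixed number of types. The
advance comes from the volume $t^k/k!$ of the set of possible mutation times. This
picture depends on an exact tie between finitely many types.

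In this paper there are infinitely many types, and they are tied only in
distribution. Fix $p\in(0,1)$. The environment
$\omega=(b_{n,k},d_{n,k})_{(n,k)\in\Z^2}$ consists of i.i.d.\ pairs of nonnegative
rates, with $\E e^{c(b+d)}<\infty$ for some $c>0$. We start with one particle of
type $0$ at the origin. During $(n,n+1)$, a particle of type $k$ moves as a
standard Brownian motion, splits into two particles of type $k$ at rate $b_{n,k}$,
and dies at rate $d_{n,k}$. At each positive integer time, each particle
independently increases its type by one with probability $p$. We observe the
population at integer times, just after the mutations, and write
\[
M_t^{(k)}=\text{largest position of a particle of type }k,\qquad
M_t=\max_kM_t^{(k)},
\]
with $\max\emptyset=-\infty$. The largest type present at time $t$ is $K_t$.

The sum over mutation times is now the partition function of a directed polymer.
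For $k$ of order $t$, the first moment therefore predicts GUE Tracy--Widom
fluctuations of order $t^{1/3}$ for $M_t^{(k)}$. We show that the exponent is
right and that the law is in general wrong. The best sequence of types wanders on
the scale $t^{2/3}$, and so enters regions where no particle is present. A lineage
can avoid these regions by changing its sequence of types, or by retreating in
space over a distance of order $t^{2/3}$. Both cost $t^{1/3}$, the order of the
polymer fluctuations themselves. The limit is a variational problem in which the
three effects compete.

\subsection{Relation with previous work}

For constant rates, Biggins \cite{Biggins12} found the speed of reducible systems
with finitely many types, and the two-type extremal process is described in
\cite{BM21,Belloum,MaRen}. All corrections to the speed in the two-type case are at
most logarithmic. Belloum and Mallein \cite[Section~2.2]{BM21} asked for a
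multitype BBM, possibly with infinitely many types, having a correction of order
$t^{1/3}$. Our model has one, although it is random and has a different origin
from the deterministic slowdown that motivated their question.

For one type in an environment that depends only on time \cite{MM19} or only on
space \cite{CD20}, the known limit theorems give Gaussian fluctuations and a
logarithmic delay behind the first-moment front. For space-time environments,
Comets and Yoshida \cite{CY11} identified the growth rates of the population with
polymer free energies. Tripathy, Rocco, Casademunt and van Saarloos \cite{TRCS}
predicted that noisy pulled fronts belong to the KPZ class in one higher
dimension. Barraquand and Corwin \cite{BC17} obtained the GUE law for the maximum
of exponentially many independent walkers in a Beta environment. There all walkers
are present from the start, and the constraint described above is absent.

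The GSE law for a polymer or a last passage path beside a hard wall is due to Baik
and Rains \cite{BR01}; see also \cite{GLD12,BBCS}. Dauvergne and Zhang \cite{DZ26}
construct the half-space directed landscape, and note that its hard-wall version
should arise by restricting paths in the directed landscape of \cite{DOV}. We
prove the one-point form of this that we need. Lemma~\ref{lem:envelope} adapts an
argument of Basu, Sidoravicius and Sly \cite{BSS14}. For small types we use the
Brownian coupling of \cite{BoMa05,BS05}.

\subsection{Main theorem}

Put $\xi_{n,k}=b_{n,k}-d_{n,k}$. A \emph{type path} from the site $z=(n,k)$ to the
site $z'=(n',k')$ is a sequence $\pi_n=k,\dots,\pi_{n'}=k'$ with increments in
$\{0,1\}$. Its weight is
\[
p^{k'-k}(1-p)^{(n'-n)-(k'-k)}\exp\Big(\sum_{j=n}^{n'-1}\xi_{j,\pi_j}\Big).
\]
Let $Z(z,z')$ be the sum of these weights and let $F=\log Z$. By superadditivity,
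\[
f(\kappa)=\lim_{n\to\infty}\frac1n\E F\big(0,(n,\lfloor\kappa n\rfloor)\big)
\]
exists, is concave on $[0,1]$, and satisfies $\E F(0,(n,k))\le nf(k/n)$.

Let $\calL(y,s;y',s')$ be the directed landscape \cite{DOV}. For $\kappa\in(0,1)$,
we say that \emph{the polymer has KPZ scaling at $\kappa$} if the following hold.
\begin{itemize}
\item[(K1)] The function $f$ is $C^2$ near $\kappa$, and $f''(\kappa)<0$. We set
$a=f'(\kappa)$ and
\[
G(z,z')=F(z,z')-f(\kappa)(n'-n)-a\big(k'-k-\kappa(n'-n)\big).
\]
\item[(K2)] There are $c,C>0$ such that, for $n\ge1$, $u\ge0$ and $k/n$ near
$\kappa$,
\[
\Pp\big(|F(0,(n,k))-nf(k/n)|\ge un^{1/3}\big)\le Ce^{-u^c}.
\]
\item[(K3)] There are $\sigma>0$ and $\rho\ne0$ such that, with
$z_t(y,s)=(\lfloor st\rfloor,\lfloor\kappa\lfloor st\rfloor+\rho yt^{2/3}\rfloor)$,
\[
\frac{G(z_t(y,s),z_t(y',s'))}{\sigma t^{1/3}}\ \Longrightarrow\ \calL(y,s;y',s')
\]
for uniform convergence on compact subsets of $\{s<s'\}$.
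\end{itemize}
Since $\calL$ is invariant in law under spatial reflection, we choose the sign of
$\rho$ so that $a\rho\ge0$. These conditions concern only the unconstrained
polymer. They are expected to hold for general nondegenerate weights, and they are
known in the setting of Corollary~\ref{cor:loggamma}.

We now define the limit. For $\lambda\in[0,\infty)$, $y\in\R$, $s>0$ and $m$ a
power of $2$, put $s_i=is/m$ and
\begin{equation}\label{eq:U}
U_{\lambda,m}(y,s)=\sup\sum_{i=1}^m\Big[\calL(y_{i-1},s_{i-1};y_i,s_i)
-\frac{(w_i-w_{i-1})^2}{s_i-s_{i-1}}\Big].
\end{equation}
The supremum is over real sequences such that
\[
y_0=w_0=0,\qquad y_m=y,\qquad w_m=\lambda y,\qquad
w_i\le\lambda y_i\ \text{ for all }i.
\]
By superadditivity of $\calL$ and convexity of the square, $U_{\lambda,m}$ is
nonincreasing in $m$. Set
\[
\Lambda_\lambda(y,s)=\lim_{m\to\infty}U_{\lambda,m}(y,s),\qquad
\Lambda_\lambda=\Lambda_\lambda(0,1).
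\]
For given $(y_i)$, the best $(w_i)$ is $\lambda$ times the greatest convex minorant
of $(y_i)$. For $\lambda=\infty$ we define $U_{\infty,m}$ and $\Lambda_\infty$ in
the same way, with $(y,s)=(0,1)$, $w\equiv0$ and the constraint $y_i\ge0$.

Let $S$ be the event that the population survives forever. All limits below are
annealed.

\begin{theorem}[Front of the cascade]\label{thm:main}
Suppose that the polymer has KPZ scaling at $\kappa$ and that $f(\kappa)>0$. Set
\[
v=\sqrt{2f(\kappa)},\qquad \lambda=\frac{a\rho}{v\sqrt{2\sigma}}.
\]
Then $\Pp(S)>0$. Under $\Pp(\,\cdot\mid S)$, with $(n,k)=z_t(y,s)$,
\[
\frac{v\,(M_n^{(k)}-vn)-a\,(k-\kappa n)}{\sigma t^{1/3}}
\ \Longrightarrow\ \Lambda_\lambda(y,s)\qquad(t\to\infty),
\]
in the sense of finite-dimensional distributions in $(y,s)\in\R\times(0,\infty)$.
\end{theorem}

Write $\chi_{\rm GOE},\chi_{\rm GUE},\chi_{\rm GSE}$ for Tracy--Widom variables,
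the last one normalized as in \cite{BBCS}.

\begin{proposition}[The limit laws]\label{prop:limit}
For $\lambda<\infty$, $\Lambda_\lambda(y,s)$ is almost surely finite, and
$\Lambda_0(y,s)=\calL(0,0;y,s)$. Almost surely, $\lambda\mapsto\Lambda_\lambda$ is
continuous and nonincreasing on $[0,\infty]$. Moreover,
\[
\Lambda_0\overset{d}{=}\chi_{\rm GUE},\qquad
\Lambda_\infty\overset{d}{=}\chi_{\rm GSE},\qquad
\Pp(\Lambda_\lambda<\Lambda_0)>0\quad\text{for every }\lambda>0.
\]
\end{proposition}

The first moment predicts $U_{\lambda,1}(0,1)=\Lambda_0$. The logarithmic Bramson
delay is thus replaced by $(\sigma/v)(\Lambda_0-\Lambda_\lambda)\,t^{1/3}$. The
same proof identifies the two extreme points of the population.

\begin{theorem}[Rightmost particle and largest type]\label{thm:ends}
Suppose that the polymer has KPZ scaling at $\kappa$. In both cases below
$\Pp(S)>0$, and the convergence holds under $\Pp(\,\cdot\mid S)$.
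\begin{itemize}
\item[(a)] If $a=0$ and $f(\kappa)=v^2/2$ with $v>0$, then
$v(M_t-vt)/(\sigma t^{1/3})\Rightarrow2^{-2/3}\chi_{\rm GOE}$.
\item[(b)] If $a<0$ and $f(\kappa)=0$, then
$|a|(K_t-\kappa t)/(\sigma t^{1/3})\Rightarrow\chi_{\rm GSE}$.
\end{itemize}
\end{theorem}

\begin{corollary}[Log-gamma environments]\label{cor:loggamma}
Let $\xi=\mu-\log\gamma$, where $\mu\in\R$ and $\gamma$ has the Gamma law of shape
$2\theta>0$; one may take $b=\xi_+$ and $d=\xi_-$. Let $\psi$ be the digamma
function. The polymer has KPZ scaling at $\kappa=1/2$, with
\[
f(\tfrac12)=\mu-\psi(\theta)+\tfrac12\log\big(p(1-p)\big),\quad
a=\log\frac p{1-p},\quad
\sigma^3=\frac{|\psi''(\theta)|}2,\quad
|\rho|=\frac{\sigma^2}{\psi'(\theta)}.
\]
Hence Theorem~\ref{thm:main} holds whenever $f(1/2)>0$, with
\[
\lambda=\frac{|a|\sqrt{|\psi''(\theta)|}}{2v\,\psi'(\theta)},
\]
and every $\lambda\in[0,\infty)$ occurs. Theorem~\ref{thm:ends}(a) holds if $p=1/2$
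and $f(1/2)>0$. Theorem~\ref{thm:ends}(b) holds if $p<1/2$ and $f(1/2)=0$.
\end{corollary}

For small types no KPZ hypothesis is needed. Let $\Xi_k$ be the largest eigenvalue
of a $k\times k$ GUE matrix with entries of variance one, and let $S_0$ be the
event that type $0$ survives forever.

\begin{theorem}[Small types in a general environment]\label{thm:thin}
Suppose that $f(0)=\E\xi+\log(1-p)>0$ and $\varsigma^2=\operatorname{Var}\xi>0$.
Set $v=\sqrt{2f(0)}$. Then $\Pp(S_0)>0$, and under $\Pp(\,\cdot\mid S_0)$,
\[
\frac{v(M_t^{(k)}-vt)}{\varsigma\sqrt t}\Longrightarrow\Xi_{k+1}
\qquad\text{for each fixed }k.
\]
If $k=k(t)\to\infty$ and $k\le t^\alpha$ for some $\alpha<3/7$, then
\[
\frac{v(M_t^{(k)}-vt)-2\varsigma\sqrt{kt}}{\varsigma\,t^{1/2}k^{-1/6}}
\Longrightarrow\chi_{\rm GUE}.
\]
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:model} introduces coordinates adapted to the front, and
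Section~\ref{sec:many-to-one} gives the quenched moment formulas.
Section~\ref{sec:estimates} contains the polymer estimates and a lemma that
transports a large population between two points. Section~\ref{sec:localization}
builds a route that stays behind the front and nearly attains \eqref{eq:U}. The
results are proved in Section~\ref{sec:proof-main} and discussed in
Section~\ref{sec:discussion}.

\section{Model and preliminary notation}
\label{sec:model}

We write $\Pp_\omega$ for the quenched law. \emph{Layer} $n$ is the family
$(b_{n,k},d_{n,k})_{k\in\Z}$. The $\sigma$-field $\calF_n$ is generated by the
layers before $n$ and the population up to time $n$; it is independent of the
remaining layers. The variable $F(z,z')$ depends only on the layers
$n,\dots,n'-1$, its law is translation invariant, and it equals $-\infty$ if there
is no path. For sites with ordered times,
\begin{equation}\label{eq:super}
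G(z,z')\ge G(z,z'')+G(z'',z').
\end{equation}
``With high probability'' means with probability tending to one as $t\to\infty$.
Unnumbered constants $c,C$ may change from line to line.

Except in the statements used for Theorem~\ref{thm:thin}, we assume (K1)--(K3),
$f(\kappa)\ge0$ and $v=\sqrt{2f(\kappa)}$. A \emph{point} is a triple
$\zeta=(n,k,x)$ of time, type and position. Its site is $z=(n,k)$. Its \emph{box}
consists of type $k$ and positions $[x,x+1]$ at time $n$. Its centered coordinates
and its \emph{depth} are
\[
Y=k-\kappa n,\qquad W=x-vn,\qquad D=aY-vW.
\]
Points behind the front have positive depth. A \emph{step} is a pair
$(\zeta,\zeta')$ with $n<n'$. Writing $\Delta$ for increments along it, we define
its \emph{gain} as
\[
\Gamma(\zeta,\zeta')=G(z,z')-\frac{(\Delta W)^2}{2\Delta n}.
\]
Since $f(\kappa)=v^2/2$,
\begin{equation}\label{eq:tilt}
F(z,z')-\frac{(\Delta x)^2}{2\Delta n}=\Delta D+\Gamma(\zeta,\zeta').
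\end{equation}

We treat three settings together. Each specifies the \emph{relevant} particles at
time $t$, a vector $\tau_t$ of centered coordinates of depth zero, and random
variables $U_m$.
\begin{itemize}
\item[(I)] Here $v>0$ and $y\in\R$ is fixed. The relevant particles are those of
one type, with $Y=\rho yt^{2/3}+O(1)$. We put
$\tau_t=t^{2/3}(\rho y,\sqrt{2\sigma}\lambda y)$ and $U_m=U_{\lambda,m}(y,1)$.
\item[(II)] Here $a=0<v$ and all particles are relevant. We put $\tau_t=0$ and
$U_m=\sup_y\calL(0,0;y,1)$.
\item[(III)] Here $a<0=v$ and all particles are relevant. We put $\tau_t=0$ and
$U_m=U_{\infty,m}$.
\end{itemize}
In each setting let $\Lambda=\lim_mU_m$, and let $H_t$ be the maximum of
$-D/(\sigma t^{1/3})$ over the relevant particles. This is the normalized quantity
in Theorems~\ref{thm:main} and~\ref{thm:ends}.

\section{Many-to-one formulas}
\label{sec:many-to-one}

\begin{lemma}[Quenched mean]\label{lem:mean}
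Start from one particle at $\zeta_0$ and fix times $n_0<\dots<n_m$. The
$\Pp_\omega$-mean number of particles at time $n_m$ whose ancestor at each time
$n_i$ has type $k_i$ and position in $\mathrm dx_i$ is
\[
e^{D(\zeta_m)-D(\zeta_0)}\prod_{i=1}^m
\frac{e^{\Gamma(\zeta_{i-1},\zeta_i)}}{\sqrt{2\pi(n_i-n_{i-1})}}\dd x_i.
\]
\end{lemma}

\begin{proof}
The mean number of lineages that follow a given type path is its weight. Given the
genealogy and the types, each lineage is a Brownian motion. Now use
\eqref{eq:tilt}.
\end{proof}

Let $\Omega_t$ be the event that $b_{n,k}\le\log^2t$ for all $0\le k\le n\le t$.
It holds with high probability.

\begin{lemma}[Quenched variance]\label{lem:variance}
Let $\omega\in\Omega_t$ and $n<n'\le t$. For each time $j\in(n,n']$, prescribe a
set of allowed types and positions. Given a finite set of particles at time $n$,
let $N'$ count their descendants at time $n'$ whose lineages are allowed at all
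these times. Suppose that one particle at any allowed point has, on average, at
most $q$ descendants at time $n'$ with allowed lineages. Then
\[
\operatorname{Var}_\omega N'\le t\,e^{3\log^2t}\,q\,\E_\omega N'.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the number of descendants of one particle after one unit of time.
Then
\[
\E_\omega\nu(\nu-1)=2b\int_0^1e^{\xi s+2\xi(1-s)}\dd s\le2be^b\,\E_\omega\nu,
\]
so $\E_\omega\nu^2\le e^{3b}\E_\omega\nu$. Given the genealogy, each of these
descendants has the same fixed law of type and position. For a function
$0\le g\le q$ summed over them, Cauchy--Schwarz gives
\[
\E_\omega\Big(\sum g\Big)^2\le\E_\omega\Big[\nu\sum g^2\Big]
\le e^{3b}q\,\E_\omega\sum g.
\]
Apply this to each particle alive at time $j$ with an allowed lineage, taking for
$g$ the mean number of counted descendants. The martingale
$N_j=\E_\omega[N'\mid\calF_j]$ then satisfies
$\operatorname{Var}_\omega(N_{j+1}\mid\calF_j)\le e^{3\log^2t}qN_j$. Take
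expectations and sum over $j$.
\end{proof}

\section{Polymer and BBM estimates}
\label{sec:estimates}

\begin{lemma}[One-point bounds]\label{lem:onepoint}
There are $c_1,C_1>0$ such that, for $z=(n,k)$ with $n\ge1$ and for $u\ge0$,
\begin{align}
\Pp\big(G(0,z)\ge un^{1/3}-c_1Y^2/n\big)&\le Ce^{-u^c},\label{eq:up}\\
\Pp\big(G(0,z)\le-un^{1/3}-C_1Y^2/n\big)&\le Ce^{-u^c}
\qquad\text{if }|Y|\le c_1n.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
Put $I(x)=f(\kappa)+a(x-\kappa)-f(x)$, so that $G=F-nf(k/n)-nI(k/n)$. By (K1) and
convexity, for small $c_1$ we have $I(x)\ge2c_1(x-\kappa)^2$ on $[0,1]$, and
$I(x)\le C_1(x-\kappa)^2$ for $|x-\kappa|\le c_1$. Both bounds follow from (K2)
when $|Y|\le c_1n$.

If $|Y|>c_1n$ and $0\le k\le n$, it suffices to bound $\Pp(F-\E F\ge x)$ for
$x=un^{1/3}+c_1^3n$. Truncate each $\xi$ to $[-x^{1/4},x^{1/4}]$. At most $Cx^2$
sites are involved. So the truncation changes $F$ with probability at most
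$Cx^2e^{-cx^{1/4}}$, and changes its mean by $O(1)$. The truncated variable is a
function of $n\le Cx$ independent layers, each of which affects it by at most
$2x^{1/4}$. The bounded differences inequality bounds its tail by
$Ce^{-c\sqrt x}$. Since $x\ge u$, this proves \eqref{eq:up}.
\end{proof}

Let $\calE(h,R)$ be the event that
\begin{equation}\label{eq:envelope}
G(z,z')\le Rh^{1/3}-c_0\,\frac{(Y(z')-Y(z))^2}{h}
\end{equation}
for all sites with times $0\le n\le n'\le h$ such that either $z$ lies in the
initial window or $z'$ lies in the final window. The two \emph{windows} are the
sets $\{|Y|\le R^2h^{2/3}\}$ at times $0$ and $h$. Here $c_0=c_1/24$. We also use
lattice translates of this event.

\begin{lemma}[Uniform envelope]\label{lem:envelope}
There is $h_0$ such that $\Pp(\calE(h,R)^c)\le Ce^{-R^c}$ for all $h\ge h_0$ and
$R\ge1$.
\end{lemma}

\begin{proof}
Consider the initial window. By translation invariance and a union bound over
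$O(R^2)$ intervals, we may restrict to $z\in\{0\}\times[0,h^{2/3}]$. If
\eqref{eq:envelope} fails, select by a fixed rule a violating pair $(z,z')$ with
the smallest possible $n'$. The event that a given pair is selected depends only
on the layers $0,\dots,n'-1$. Put
\[
j=\lfloor Y(z')h^{-2/3}\rfloor,\qquad z_-=(-h,\lfloor-\kappa h\rfloor),\qquad
z_j=(2h,\lfloor2\kappa h+jh^{2/3}\rfloor).
\]
The variables $G(z_-,z)$ and $G(z',z_j)$ use other layers. Their durations lie in
$[h,2h]$ and their $Y$-increments are at most $h^{2/3}+1$ in absolute value. By
\eqref{eq:low}, both exceed $-Ch^{1/3}$ with conditional probability at least
$1/2$. By \eqref{eq:super}, the probability of a violation is therefore at most
\[
2\sum_{j\in\Z}\Pp\Big(G(z_-,z_j)\ge\big(R-2C-c_0(|j|+2)^2\big)h^{1/3}\Big).
\]
Apply \eqref{eq:up} with $n=3h$ and $Y=jh^{2/3}+O(1)$. By the choice of $c_0$, we
may take $u=3^{-1/3}(R-C'+c_1j^2/12)$ for large $R$, and the sum is at most
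$Ce^{-R^c}$. For the final window, select a violating pair with the largest $n$,
and extend it in both time directions in the same way.
\end{proof}

Increase $h_0$ so that $(h+1)^2e^{-h^{1/3}}\le1/2$ for $h\ge h_0$. A step
$(\zeta,\zeta')$ of duration $h\ge h_0$ is \emph{$r$-regular} if
$\sqrt h\le r\le h$ and the following hold, where $z''$ ranges over the sites with
time in $[n,n']$:
\begin{itemize}
\item[(R1)] $|\Delta Y|\le r$, $|\Delta W|\le r$ and $\Gamma(\zeta,\zeta')\ge-r$;
\item[(R2)] $G(z'',z')\le r$ for all $z''$;
\item[(R3)] $G(z,z'')+G(z'',z')\le G(z,z')-h^{1/3}$ for all $z''$ outside the
\emph{tube} $\{|Y-Y(z)|\le r\}$.
\end{itemize}
At most $(h+1)^2$ sites can be visited. So by (R3), the paths that stay in the tube
carry at least half of $Z(z,z')$.

\begin{lemma}[Regular steps]\label{lem:regular}
Let $C_2=\max\{2,2c_0^{-1/2}\}$, $h\ge h_0$ and $R\ge1$, and suppose that
$r=C_2\sqrt R\,h^{2/3}$ is at most $h$. Consider a step of duration $h$ with
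$\Gamma(\zeta,\zeta')\ge-Rh^{1/3}$. If a translate of $\calE(h,R)$ holds whose
windows contain $z$ and $z'$, then the step is $r$-regular.
\end{lemma}

\begin{proof}
We have $Rh^{1/3}\le r$, which gives (R2) and $\Gamma\ge-r$. The lower bound on
$\Gamma$ and \eqref{eq:envelope} give
$c_0(\Delta Y)^2+(\Delta W)^2/2\le2Rh^{4/3}$, which completes (R1). For $z''$
outside the tube,
\[
G(z,z'')+G(z'',z')\le2Rh^{1/3}-c_0r^2/h\le-2Rh^{1/3}\le G(z,z')-h^{1/3}.\qedhere
\]
\end{proof}

The next two lemmas do not use (K1)--(K3). For a set $\calT$ of sites, $Z_\calT$
denotes the partition function of the paths that stay in $\calT$.

\begin{lemma}[Transport of a population]\label{lem:transport}
Fix $v\ge0$. Let $t$ be large and $\omega\in\Omega_t$. Let $(\zeta,\zeta')$ be a
step of duration $h$ within $[0,t]$, let $\calT$ be a set of sites with times in
$[n,n']$, and let $r\ge\sqrt h$. Assume that
\begin{gather*}
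|x'-x-vh|\le\min\{r,h\},\qquad
g:=\log Z_\calT(z,z')-\frac{(x'-x)^2}{2h}\ge-r,\\
\log Z_\calT(z'',z')\le\frac{v^2}2(n'-n'')+r\qquad\text{for all }z''\in\calT.
\end{gather*}
Suppose that the box of $\zeta$ contains $N\ge\exp\{(2+4v)r+\log^3t\}$ particles.
Then, with conditional $\Pp_\omega$-probability at least $1-1/t$, the box of
$\zeta'$ contains at least $Ne^g/t$ particles.
\end{lemma}

\begin{proof}
Let $N'$ count the descendants in the box of $\zeta'$ whose types stay in $\calT$
and whose position at each integer time $j$ is at most $x+v(j-n)+3r$. A segment
joining the two boxes stays at least $r$ below this barrier. A Brownian bridge
therefore respects the barrier with probability at least $1-e^{-2r^2/h}\ge1/2$.
Since $|x'-x|\le(v+1)h$, we obtain
\[
\E_\omega N'\ge cNh^{-1/2}e^g\ge2Ne^g/t.
\]
Consider one particle at an allowed point $(n'',k'',x'')$, and put $h''=n'-n''$.
By the exponential Markov inequality, its mean contribution is at most
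\[
Z_\calT(z'',z')\,e^{-v(x'-x'')+v^2h''/2}\le e^{r+v(vh''+x''-x')}\le e^{(1+4v)r}.
\]
By Lemma~\ref{lem:variance} and Chebyshev's inequality, the probability that
$N'<\E_\omega N'/2$ is at most $2t^2e^{3\log^2t+(2+4v)r}/N\le1/t$.
\end{proof}

\begin{lemma}[Initial population]\label{lem:seed}
Suppose that $\sup f>0$. Then $\Pp(S)>0$, and there are an integer $\ell\ge1$ and
constants $c_*,C>0$ with the following property. As $n\to\infty$ along multiples
of $\ell$, with $\Pp(\,\cdot\mid S)$-probability tending to one, the box of some
point $(n,k,x)$ with $0\le k\le n$ and $|x|\le Cn$ contains at least $e^{c_*n}$
particles. If $f(0)>0$, the same holds with $S_0$ in place of $S$, $\ell=1$ and
$k=0$.
\end{lemma}

\begin{proof}
We use the following fact \cite{SW69,Tanny77}. Consider a Galton--Watson process
in an i.i.d.\ environment, with quenched mean $\bar m$ and quenched probability
$\bar q$ of having at least one child. If $0<\E\log\bar m<\infty$ and
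$\E|\log\bar q|<\infty$, then it survives with positive probability, and almost
surely on survival it grows at exponential rate $\E\log\bar m$.

Choose $\ell,j$ with $\E F(0,(\ell,j))>0$. The descendants of a particle whose
lineages gain exactly $j$ types in each block of $\ell$ time units form such a
process. The condition on $\bar q$ follows by tracking one lineage along one type
path. Start this process from the ancestor. Each time it dies out, restart it from
a living particle, if there is one. Each attempt starts at a stopping time and
uses fresh layers. Hence, almost surely on $S$, some attempt survives.

A union bound over the $2^n$ type paths shows that the quenched mean population at
time $n$ is at most $e^{C'n}$ with probability tending to one. So, for large $C$,
no particle lies outside $[-Cn,Cn]$ with probability tending to one. The
pigeonhole principle gives the box. For the last assertion take $\ell=1$ and $j=0$.
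\end{proof}

\section{Localization of relevant lineages}
\label{sec:localization}

Let $\calB_T$ be nonempty deterministic sets of points at time $T$. In settings
(I) and (III), we call them \emph{admissible} if their points have centered
coordinates $\tau_T+o(T^{2/3})$, uniformly. In setting (II), we require instead
that $\calB_T$ be the product of all types with a set of positions on which
$W=o(T^{2/3})$. Define
\begin{equation}\label{eq:V}
V_m=\sup\sum_{i=1}^m\Gamma(\zeta_{i-1},\zeta_i),
\end{equation}
where $\zeta_0$ is the origin, $\zeta_i$ has time $\lfloor iT/m\rfloor$,
$\zeta_m\in\calB_T$, and $D(\zeta_i)\ge-T^{1/2}$ for $0<i<m$.

\begin{lemma}[The problem on a finite mesh]\label{lem:mesh}
For large $R$, the following holds on $\calE(T,R)$ for every $m$. If a sequence in
\eqref{eq:V} has total gain at least $-RT^{1/3}$, then all its points satisfy
$|Y|,|W|\le RT^{2/3}$, and every sum of consecutive gains is at least
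$-3RT^{1/3}$.

For fixed $m$ and admissible $\calB_T$, we have
$V_m/(\sigma T^{1/3})\Rightarrow U_m$.
\end{lemma}

\begin{proof}
By \eqref{eq:super}, $G(z_0,z_m)\ge-RT^{1/3}$. By \eqref{eq:envelope}, $z_m$ is
then in the final window. Using both windows and Cauchy--Schwarz, we get for each
$i$
\[
-RT^{1/3}\le G(z_0,z_i)+G(z_i,z_m)-\frac{W_i^2}{2T}
\le2RT^{1/3}-c_0\frac{Y_i^2}T-\frac{W_i^2}{2T}.
\]
This bounds $Y_i$ and $W_i$. Every initial or final sum of gains is at most
$RT^{1/3}$, which gives the bound on consecutive sums.

Realize (K3) as an almost sure convergence, and write $Y_i=\rho T^{2/3}y_i$ and
$W_i=\sqrt{2\sigma}\,T^{2/3}w_i$. The total gain divided by $\sigma T^{1/3}$
converges to the sum in \eqref{eq:U}, locally uniformly in $(y_i,w_i)$. The depth
constraint becomes $w_i\le\lambda y_i$ in (I), $w_i\le0$ in (II), and $y_i\ge0$ in
(III). In the last two cases $w\equiv0$ is optimal. In every case the limiting
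supremum is $U_m$.

Given a sequence feasible in the limit, round its types and move its last point
into $\calB_T$. Rounding changes depths by $O(1)$, so the result is feasible in
\eqref{eq:V}. Hence $\liminf V_m/(\sigma T^{1/3})\ge U_m$. Conversely, limit points
of bounded feasible sequences are feasible in the limit. By the first assertion,
on $\calE(T,R)$ the sequences outside a fixed bounded set have gain less than
$-RT^{1/3}$. Letting $R\to\infty$ and using Lemma~\ref{lem:envelope}, we obtain
convergence in probability in this coupling.
\end{proof}

A maximizing sequence in \eqref{eq:V} may touch the front, where few particles are
available. We therefore solve the problem slightly behind the front, and join the
solution to the endpoints by two ramps of small cost.

\begin{proposition}[A route behind the front]\label{prop:route}
Fix $u\in\R$, $B\ge1$ and integers $s_0\sim t^{1/4}$. Let $\zeta^-$ be a
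deterministic point at time $s_0$ with centered coordinates $O(t^{1/4})$. Let
$\zeta^+$ be a deterministic point at time $t$ with centered coordinates
$\tau_t+O(t^{1/3})$, except that in setting (II) its type is left free.

With probability at least $\Pp(\Lambda>u)-o(1)$, there are points
$\zeta^-=\zeta_0,\dots,\zeta_L=\zeta^+$ with $L\le\log^2t$ such that each step
$(\zeta_i,\zeta_{i+1})$ is $r_i$-regular for some $r_i$, and the following hold.
Put $r_L=0$ and $\Sigma_i=\sum_{j<i}\Gamma(\zeta_j,\zeta_{j+1})$.
\begin{itemize}
\item[(a)] $\Sigma_L\ge u\sigma t^{1/3}$.
\item[(b)] $D(\zeta_i)\ge\min\{D(\zeta^-),D(\zeta^+)\}+Br_i-t^{2/9}$ for all $i$.
\item[(c)] If $D(\zeta^+)-D(\zeta^-)\ge-u\sigma t^{1/3}$, then
$D(\zeta_i)-D(\zeta^-)+\Sigma_i\ge Br_i-t^{2/9}$ for all $i$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to obtain probability $\Pp(\Lambda>u+\delta)-3\delta-o(1)$ for each
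$\delta>0$. We choose constants $\eps,\eta,R,m$ in this order, and then let
$t\to\infty$.

\smallskip
\noindent\emph{Step 1: the ramps.}
Let $s_{j+1}=\lceil(1+\eps)s_j\rceil$, so that $h_j=s_{j+1}-s_j$ lies in
$[\eps s_j,2\eps s_j]$. Let $J$ be the first index with $s_J\ge\eta t$, and put
$T=t+s_0-2s_J$. Then $J=O(\log t)$ and $T=(1-O(\eta))t$. The depth profile is
\[
\phi(s)=t^{2/3}(s/t)^{3/5}.
\]
It satisfies $\phi(s_0)=o(t^{2/9})$, and $\phi(s)/s\le Ct^{-1/30}$ for $s\ge s_0$.

Let $\mathbf e$ be the vector of depth one along the $W$-axis if $v>0$, and along
the $Y$-axis if $v=0$. Put $\zeta_0^\pm=\zeta^\pm$. For $j\le J$, choose
$\zeta_j^-$ at time $s_j$ and $\zeta_j^+$ at time $t+s_0-s_j$ such that, in
centered coordinates,
\begin{align*}
\zeta_j^--\zeta^-&=(\phi(s_j)-\phi(s_0))\,\mathbf e+O(1),\\
\zeta_j^+-\zeta^+&=(\phi(s_j)-\phi(s_0))\,\mathbf e
-\frac{s_j-s_0}{s_J-s_0}(\tau_t-\tau_T)+O(1).
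\end{align*}
The errors come from rounding types. The steps $(\zeta_j^-,\zeta_{j+1}^-)$ and
$(\zeta_{j+1}^+,\zeta_j^+)$ have duration $h_j$. Since
$|\tau_t-\tau_T|\le Cs_Jt^{-1/3}$ and $st^{-1/3}\le\phi(s)$ for $s\le t$, they
satisfy $|\Delta Y|,|\Delta W|\le C_3\eps\phi(s_j)$, with $C_3$ independent of
$\eps$ and $\eta$. Set
\[
R_j=2(C_1+1)\big(C_3\eps\phi(s_j)\big)^2h_j^{-4/3}\ \ge\ c_\eps(t/s_j)^{2/15}.
\]
By \eqref{eq:low} and Lemma~\ref{lem:envelope}, outside an event of probability
$Ce^{-R_j^c}$, each of the two steps has gain at least $-R_jh_j^{1/3}$ and the
translate of $\calE(h_j,R_j)$ to its starting site holds. By
Lemma~\ref{lem:regular} it is then $r$-regular with $r=C_4\eps\phi(s_j)=o(h_j)$,
where $C_4$ is independent of $\eps$ and $\eta$. Fix a small $\eps$ with
$BC_4\eps\le1/2$.

The loss on the steps of one ramp with index at most $j$ is bounded by
\begin{equation}\label{eq:loss}
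\sum_{i\le j}R_ih_i^{1/3}\le C_\eps t^{1/3}(s_j/t)^{1/5}
=C_\eps\frac{\phi(s_j)^2}{s_j}=o(\phi(s_j)).
\end{equation}
The $s_j$ grow geometrically. We can therefore fix $\eta$ so small that the failure
probabilities sum to at most $\delta$, each ramp loses at most
$\delta\sigma t^{1/3}/4$, and
\begin{equation}\label{eq:Tt}
(u+\delta)T^{1/3}\ge(u+\delta/2)t^{1/3}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the middle part.}
In centered coordinates, $\zeta_J^+-\zeta_J^-=\tau_T+O(t^{1/3})$. Consider the
problem \eqref{eq:V}, translated to start at $\zeta_J^-$ and ending at
$\zeta_J^+$. In setting (II) we leave the last type free, and start the second
ramp from the type that is selected. That ramp uses only later layers and keeps $Y$
constant up to rounding, so the estimates of Step 1 are unchanged.

By Lemma~\ref{lem:mesh} and $U_m\ge\Lambda$, with probability at least
$\Pp(\Lambda>u+\delta)-o(1)$ some sequence has total gain greater than
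$(u+\delta)\sigma T^{1/3}$. Select one. Fix a large $R\ge\sigma(|u|+\delta)$ such
that the translate of $\calE(T,R)$ fails with probability at most $\delta$. When it
holds, each of the $m$ steps has gain at least $-3RT^{1/3}\ge-R'h^{1/3}$. Here
$h=T/m+O(1)$ is the duration of the step and $R'=4Rm^{1/3}$.

For each of the $m$ time intervals, translate $\calE(h,R')$ so that its windows are
centered, up to rounding, at $Y(\zeta_J^-)$. These windows contain the points of
the sequence, since $R'^2h^{2/3}\ge2RT^{2/3}$. All $m$ events hold outside a set of
probability $Cme^{-(R')^c}$. By Lemma~\ref{lem:regular} the steps are then
$r$-regular with $r\le C\sqrt{R/m}\,T^{2/3}$. Fix $m$ so large that this failure
probability is at most $\delta$ and $Br\le\eta^{3/5}t^{2/3}/2\le\phi(s_J)/2$.

\smallskip
\noindent\emph{Step 3: the inequalities.}
Concatenate the three parts, so that $L=2J+m$. The step leaving $\zeta_j^\pm$ has
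$Br\le\phi(s_j)/2$.

At $\zeta_j^-$ we have $D-D(\zeta^-)=\phi(s_j)-\phi(s_0)+O(1)$, and the accumulated
gain is at least $-o(\phi(s_j))$ by \eqref{eq:loss}. At the interior points of the
middle part we have $D-D(\zeta^-)\ge\phi(s_J)-O(t^{1/2})$, and the accumulated gain
is at least $-O(t^{1/3})$. At $\zeta_j^+$ we have
$D-D(\zeta^+)=\phi(s_j)-\phi(s_0)+O(1)$, and the accumulated gain is at least
$u\sigma t^{1/3}$, by \eqref{eq:Tt} and the bound on the two losses. These
estimates give (a), (b) and (c).
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof-main}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
We use the following properties of $\calL$ from \cite{DOV}. It satisfies the metric
composition law, its geodesics are H\"older continuous of every order less than
$2/3$, and at fixed times it differs from $-(y'-y)^2/(s'-s)$ by at most a
polylogarithmic function of the endpoints. Also $\calL(0,0;0,1)$ has the GUE
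Tracy--Widom law.

Metric composition gives $\Lambda_0(y,s)=\calL(0,0;y,s)$. A geodesic from $(0,0)$
to $(y,s)$ lies above the function $r\mapsto yr/s-A\min\{r,s-r\}^{3/5}$ for some
finite random $A$. This function has finite Dirichlet energy. Taking $\lambda$
times this function for $w$, and the geodesic for $(y_i)$, gives
\begin{equation}\label{eq:finite}
\Lambda_\lambda(y,s)\ge\calL(0,0;y,s)-A'\lambda^2
\end{equation}
with a finite random $A'$.

Take $(y,s)=(0,1)$. Optimizing over $w$ turns the penalty in \eqref{eq:U} into
$\lambda^2E(y_1,\dots,y_{m-1})$, where $E\ge0$ is continuous and vanishes exactly
when all $y_i\ge0$. Hence $\Lambda_\lambda$ is a finite, convex, nonincreasing
function of $\lambda^2$. It is continuous on $(0,\infty)$, and at $0$ by
\eqref{eq:finite}. The parabolic decay of $\calL$ confines the maximizers to a
compact set, so $U_{\lambda,m}(0,1)\downarrow U_{\infty,m}$ as $\lambda\to\infty$.
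Exchanging two infima gives $\Lambda_\lambda\downarrow\Lambda_\infty$.

To identify $\Lambda_\infty$, replace $F$ by the last passage time
$\max_\pi\sum_j\xi_{j,\pi_j}$ with i.i.d.\ exponential weights of mean one. Then
$f(\kappa)=(\sqrt\kappa+\sqrt{1-\kappa})^2$. At $\kappa=1/2$, (K2) holds by
\cite{Joh00,LR10}, and (K3) holds with $\sigma=2$ and some $\rho>0$ by
\cite{DV21}. The proofs of Lemmas~\ref{lem:onepoint}--\ref{lem:regular} and of
Section~\ref{sec:localization} apply unchanged to this $F$. They use no relation
between $f$ and the linear form $D$, so we may work in setting (III) with $v=0$ and
$D=Y$.

For even $t$, let $G_t^+$ be the last passage time from $(0,0)$ to $(t,t/2)$ among
paths in $\{Y\ge0\}$, minus $2t$. With $\calB_t=\{(t,t/2,0)\}$ we have
$G_t^+\le V_m$ for all $m$. Lemma~\ref{lem:mesh} gives
\[
\limsup_t\Pp(G_t^+\ge2ut^{1/3})\le\Pp(\Lambda_\infty\ge u).
\]
Conversely, apply Proposition~\ref{prop:route} with $B=1$, terminal time $t-s_0$,
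$\zeta^-=(s_0,s_0,0)$ and $\zeta^+=(t-s_0,t/2,0)$. Both points have depth $s_0/2$.
By (b) all tubes lie in $\{Y\ge0\}$, and by (R3) so do the maximizing paths of all
steps. The two missing end pieces lie in $\{Y\ge0\}$ and cost $O(t^{1/4})$, since
the weights are nonnegative. By (a), applied with levels decreasing to $u$,
\[
\liminf_t\Pp(G_t^+\ge2ut^{1/3})\ge\Pp(\Lambda_\infty>u).
\]
On the other hand, $G_t^+/(2t^{1/3})\Rightarrow\chi_{\rm GSE}$ by the diagonal
limit theorem of \cite{BBCS} for half-space exponential last passage percolation,
with boundary rate $1>1/2$. Hence $\Lambda_\infty\overset d=\chi_{\rm GSE}$.

Finally, if $\Lambda_\lambda=\Lambda_0$ for some $\lambda>0$, then convexity and
monotonicity force $\Lambda_\infty=\Lambda_0$. This fails with positive
probability, because the two laws differ.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ends}]
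In all three settings $\sup f>0$, so $\Pp(S)>0$ by Lemma~\ref{lem:seed}.

\smallskip
\noindent\emph{Step 1: upper bound.}
Let $\calB_t$ be the set of points of relevant type at time $t$ with
$|D|\le t^{1/2}$; in setting (III) we also impose $W=0$. These sets are admissible.
We claim that for each fixed $m$, with high probability,
\begin{equation}\label{eq:upper}
\sigma t^{1/3}H_t\le V_m+t^{1/4}.
\end{equation}
By Lemmas~\ref{lem:envelope} and~\ref{lem:mesh} we may assume that
$V_m\ge-t^{1/2}$, and that $G(0,z)\le t^{5/12}$ for all sites with time in $[0,t]$.
By Lemma~\ref{lem:mean}, the quenched probability that some particle has depth at
most $-t^{1/2}$ at an integer time up to $t$ is at most
$(t+1)^2\exp\{t^{5/12}-t^{1/2}\}$. This tends to zero.

It remains to count the relevant particles with $D\le-V_m-t^{1/4}$ at time $t$ whose
depth exceeds $-t^{1/2}$ at all mesh times. In settings (I) and (II), their
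lineages are feasible in \eqref{eq:V}. By Lemma~\ref{lem:mean}, those with
$|W|\le t$ at all mesh times have mean number at most
$(2t(t+1))^me^{-t^{1/4}}$. The others have mean number at most
$2m(t+1)\exp\{t^{5/12}+t^{1/2}-t/2\}$. In setting (III), we integrate out the
positions and compare with the sequences having $W\equiv0$. This gives the bound
$(t+1)^me^{-t^{1/4}}$. So \eqref{eq:upper} holds.

Fix $n_1$ and replace $\xi$ by zero in the layers before $n_1$. This changes $V_m$
by at most $\sum_{0\le n<n_1}\max_{0\le k\le n}|\xi_{n,k}|$, and makes it
independent of $\calF_{n_1}$. The event $S$ is the decreasing limit of the events
that the population is alive at time $n_1$, which belong to $\calF_{n_1}$. Hence
$V_m/(\sigma t^{1/3})\Rightarrow U_m$ also under $\Pp(\,\cdot\mid S)$. Letting
$m\to\infty$ in \eqref{eq:upper}, we get
\begin{equation}\label{eq:limsup}
\limsup_t\Pp(H_t\ge u\mid S)\le\Pp(\Lambda\ge u).
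\end{equation}

\smallskip
\noindent\emph{Step 2: lower bound.}
Consider an $r$-regular step and let $\calT$ be its tube. By \eqref{eq:tilt} and
(R3), the quantity $g$ of Lemma~\ref{lem:transport} is at least
$\Delta D+\Gamma-\log2$. By (R1) and (R2), for $z''\in\calT$,
\[
\log Z_\calT(z'',z')\le\frac{v^2}2(n'-n'')+(1+2|a|)r.
\]
So Lemma~\ref{lem:transport} applies with $(2+2|a|+v)r$ in place of $r$. Put
$B=(2+4v)(2+2|a|+v)$. On $\Omega_t$, a population of at least
$\exp\{Br+\log^3t\}$ particles is then multiplied along the step by at least
$e^{\Delta D+\Gamma}/(2t)$, except with probability $1/t$.

Let $s_0\sim t^{1/4}$ be a multiple of $\ell$. By Lemma~\ref{lem:seed}, with
probability at least $\Pp(S)-o(1)$ there is an $\calF_{s_0}$-measurable point
$\zeta^-$, with centered coordinates $O(t^{1/4})$, whose box contains at least
$e^{c_*s_0}$ particles. Condition on $\calF_{s_0}$. Choose $\zeta^+$ of relevant
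type, as in Proposition~\ref{prop:route}, with
$D(\zeta^+)\in[-u\sigma t^{1/3}-C,-u\sigma t^{1/3}]$.

Apply that proposition with a level $u'>u$, so that the condition in (c) holds.
Its event depends only on the layers from $s_0$ on. Its $o(1)$ term is uniform over
the possible $\zeta^-$, since the proposition holds for every sequence of such
points. Given $\omega$ and $\calF_{s_0}$, fix a route and let $N_i$ be the number
of particles in the box of $\zeta_i$. By induction on $i$ and (c), except with
probability $L/t$,
\[
\log N_i\ge c_*s_0+D(\zeta_i)-D(\zeta^-)+\Sigma_i-i\log(2t)
\ge Br_i+\tfrac12c_*s_0\qquad(0\le i\le L).
\]
In particular the box of $\zeta^+$ is occupied, and so $H_t\ge u$. The probability
of being alive at time $t$ and dying later tends to zero. Letting $u'\downarrow u$
gives
\[
\liminf_t\Pp(H_t\ge u\mid S)\ge\Pp(\Lambda>u).
\]
With \eqref{eq:limsup}, this proves $H_t\Rightarrow\Lambda$ under
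$\Pp(\,\cdot\mid S)$. Theorem~\ref{thm:ends} follows from
Proposition~\ref{prop:limit} and Johansson's identity
$\sup_y\calL(0,0;y,1)\overset d=2^{-2/3}\chi_{\rm GOE}$ \cite{Joh03}.

\smallskip
\noindent\emph{Step 3: joint convergence.}
Let $H_t(y,s)$ be the left side in Theorem~\ref{thm:main}. Apply setting (I) at
time $\lfloor st\rfloor$ with parameter $ys^{-2/3}$. By the scale invariance of
$\calL$, this gives $H_t(y,s)\Rightarrow\Lambda_\lambda(y,s)$ for each $(y,s)$.

Now take finitely many pairs $(y,s)$. In the proof of Lemma~\ref{lem:mesh}, the
corresponding variables $V_m/(\sigma t^{1/3})$ converge in probability in one
coupling. They therefore converge jointly in law to the $U_{\lambda,m}(y,s)$, and
they do so under $\Pp(\,\cdot\mid S)$ as in Step 1. Consider a subsequential joint
limit of these variables, for all $m$, together with the $H_t(y,s)$. By
\eqref{eq:upper}, the limit $H(y,s)$ is at most
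$\inf_mU_{\lambda,m}(y,s)=\Lambda_\lambda(y,s)$. The two variables have the same
law, so they are almost surely equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loggamma}]
In the coordinates $(n-k,k)$, $Z$ is a deterministic factor times the partition
function of the log-gamma polymer, with the last weight removed. By \cite{Sep12},
\[
f(\kappa)=\mu+\kappa\log p+(1-\kappa)\log(1-p)
+\min_{0<x<2\theta}\big\{-(1-\kappa)\psi(x)-\kappa\psi(2\theta-x)\big\}.
\]
This gives (K1), the values of $f(1/2)$ and $a$, and
$|f''(1/2)|=4\psi'(\theta)^2/|\psi''(\theta)|$. Condition (K2) follows from the
upper and lower tail bounds in \cite[Section~3]{BSS24}.

Zhang \cite{Zhang25} proves that the centered and rescaled free energy in the
diagonal direction converges to $\calL$, uniformly on compact sets. Time is
measured there along a coordinate axis. Passing to our time variable shifts
rescaled times by $O(t^{-1/3})$. Removing the last weight changes $F$ by at most
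$\log^2t$ with high probability, uniformly on compact sets. Hence (K3) holds. The
value of $\sigma$ is that of the one-point GUE theorem \cite{BCD21}. Finally,
$\calL(0,0;y,1)+y^2$ is stationary in $y$, so (K2) and (K3) force
$\rho^2|f''(1/2)|=2\sigma$. Varying $p$ and $\mu$ gives every finite $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Put $Q=(k+1)\log^4t$ and $s_0=\lceil Q\log^2t\rceil$. For a type path $\pi$ with
values in $[0,k]$, let $G_\pi(n,n')$ be the logarithm of its weight between times
$n$ and $n'$, minus $v^2(n'-n)/2$. By Bernstein's inequality, with high probability
every sum of $\xi-\E\xi$ over $h$ consecutive times in $[0,t]$, at a fixed type in
$[0,k]$, is at most $\frac12\sqrt h\log^2t$ in absolute value. A path of duration
$h$ has at most $k+1$ constant stretches and at most $\sqrt{kh}$ jumps. By
Cauchy--Schwarz, with high probability all such paths satisfy
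\begin{equation}\label{eq:holder}
|G_\pi(n,n')|\le\sqrt{Q(n'-n)}.
\end{equation}
Let $P$ be the maximum of $G_\pi(s_0,t)$ over the paths from $(s_0,0)$ to $(t,k)$.
We show that, with high probability on $S_0$,
\begin{equation}\label{eq:thin}
v(M_t^{(k)}-vt)=P+O(s_0).
\end{equation}

If $\pi$ goes from $(0,0)$ to $(t,k)$, then $n\mapsto\min\{\pi_n,n-s_0\}$ starts at
$(s_0,0)$ and agrees with $\pi$ from time $s_0+k$ on. By \eqref{eq:holder},
$G_\pi(0,t)\le P+s_0$. There are at most $t^k$ paths. So the quenched mean number
of particles of type $k$ above $vt+x$ is at most $t^ke^{P+s_0-vx}$. This gives the
upper bound in \eqref{eq:thin}.

For the lower bound, let $\pi$ attain $P$. Lemma~\ref{lem:seed} provides a box
$(s_0,0,x_0)$ with $x_0=O(s_0)$ containing at least $e^{c_*s_0}$ particles. For a
small constant $\eps$, choose times $s_0=n_0<\dots<n_L=t$ such that
\[
h_i=n_{i+1}-n_i\in[\eps l_i,3\eps l_i],\qquad l_i=\min\{n_i,\,t+s_0-n_i\}.
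\]
Then $L=O(\log t)$. Put $\phi_i=\sqrt{Ql_i}$ and
\[
x_i=x_0+v(n_i-s_0)+\frac{G_\pi(s_0,n_i)-\phi_i+\phi_0}{v}.
\]
We have $|\phi_{i+1}-\phi_i|\le\sqrt{Qh_i}$, so \eqref{eq:holder} gives
$|x_{i+1}-x_i-vh_i|\le2\sqrt{Qh_i}/v=o(h_i)$. Lemma~\ref{lem:transport} therefore
applies to the $i$th step, with $\calT$ the graph of $\pi$,
\[
r_i=C\sqrt{Qh_i}\le C\sqrt{3\eps}\,\phi_i
\qquad\text{and}\qquad g\ge\phi_{i+1}-\phi_i-2Q/v^2.
\]
Here $C$ depends only on $v$. Fix $\eps$ so that $(2+4v)r_i\le\phi_i$. By
induction, with high probability the number $N_i$ of particles in the box of
$(n_i,\pi_{n_i},x_i)$ satisfies
\[
\log N_i\ge c_*s_0+\phi_i-\phi_0-O(Q\log t)\ge\phi_i+\tfrac12c_*s_0.
\]
Since $\phi_L=\phi_0$, we have $x_L=vt+P/v+O(s_0)$. This proves \eqref{eq:thin}.

The variable $P$ is independent of $\calF_{s_0}$, and $S_0$ differs from an event of
$\calF_{s_0}$ by a set of probability $o(1)$. It remains to find the unconditional
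law of $P$. Put $t'=t-s_0-k$. Write the $j$th jump time of a path as $s_0+j+u_j$,
where $0=u_0\le u_1\le\dots\le u_{k+1}=t'$. For each $j\le k$, couple the partial
sums of $\xi_{n,j}-\E\xi$, started at $n=s_0+j$, with $\varsigma B_j$, where the
$B_j$ are independent Brownian motions. By \cite{KMT}, with high probability all
errors up to time $t$ are at most $\log^2t$. The same bound holds for the Brownian
oscillations on unit intervals. Hence
\[
P=\varsigma\max_{0=u_0\le\dots\le u_{k+1}=t'}
\sum_{j=0}^k\big(B_j(u_{j+1})-B_j(u_j)\big)+O(Q),
\]
where the maximum is now over real times. By \cite{Bar01,GTW01}, this maximum has
the law of $\sqrt{t'}\,\Xi_{k+1}$. Since $\Xi_{k+1}=O_\Pp(\sqrt{k+1})$, replacing
$t'$ by $t$ costs $O_\Pp(s_0)$. Finally, $s_0=o(t^{1/2}(k+1)^{-1/6})$ because
$\alpha<3/7$, and $k^{1/6}(\Xi_{k+1}-2\sqrt k)\Rightarrow\chi_{\rm GUE}$ as
$k\to\infty$. Both assertions follow.
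\end{proof}

\section{Discussion}
\label{sec:discussion}

With constant rates, the mutation times of an extremal particle are spread over the
whole time interval, and their volume produces the logarithmic advance found in
\cite{Belloum}. Theorem~\ref{thm:thin} shows that any independent fluctuation of
the growth rates overwhelms this effect. The advance of a fixed type becomes of
order $\sqrt t$, and it is set by the best choice of mutation times.

For types of order $t$, the constraint behind the Bramson delay changes the limit
law itself. The relation $\rho^2|f''(\kappa)|=2\sigma$ gives
\[
\lambda=\frac{|f'(\kappa)|}{\sqrt{2f(\kappa)\,|f''(\kappa)|}},
\]
so the strength of the constraint is determined by the local geometry of $f$. It
vanishes at the fastest type, where the front is the Airy process minus a parabola.
It becomes infinite at the largest type, where spatial retreat no longer helps.

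Three questions remain. Our results do not reach the $O(1)$ scale, so they say
nothing about the extremal process seen from the tip. The types between $t^{3/7}$
and $o(t)$ are not covered. Finally, we have verified (K1)--(K3) only for log-gamma
environments at $\kappa=1/2$. Any extension of these polymer results to other
weights or directions extends Theorems~\ref{thm:main} and~\ref{thm:ends} with no
change in the proof.

\begin{thebibliography}{99}

\bibitem{BBCS}
J. Baik, G. Barraquand, I. Corwin and T. Suidan,
Pfaffian Schur processes and last passage percolation in a half-quadrant,
\emph{Annals of Probability} 46 (2018), 3015--3089.

\bibitem{BR01}
J. Baik and E. M. Rains,
The asymptotics of monotone subsequences of involutions,
\emph{Duke Mathematical Journal} 109 (2001), 205--281.

\bibitem{BS05}
J. Baik and T. Suidan,
A GUE central limit theorem and universality of directed first and last passage site percolation,
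\emph{International Mathematics Research Notices} (2005), 325--337.

\bibitem{BC17}
G. Barraquand and I. Corwin,
Random-walk in Beta-distributed random environment,
\emph{Probability Theory and Related Fields} 167 (2017), 1057--1116.

\bibitem{BCD21}
G. Barraquand, I. Corwin and E. Dimitrov,
Fluctuations of the log-gamma polymer free energy with general parameters and slopes,
\emph{Probability Theory and Related Fields} 181 (2021), 113--195.

\bibitem{Bar01}
Yu. Baryshnikov,
GUEs and queues,
\emph{Probability Theory and Related Fields} 119 (2001), 256--274.

\bibitem{BSS24}
R. Basu, T. Sepp\"al\"ainen and X. Shen,
Temporal correlation in the inverse-gamma polymer,
\emph{Communications in Mathematical Physics} 405 (2024).

\bibitem{BSS14}
R. Basu, V. Sidoravicius and A. Sly,
Last passage percolation with a defect line and the solution of the slow bond problem,
arXiv:1408.3464.

\bibitem{Belloum}
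M. A. Belloum,
The extremal process of a cascading family of branching Brownian motions,
arXiv:2202.01584.

\bibitem{BM21}
M. A. Belloum and B. Mallein,
Anomalous spreading in reducible multitype branching Brownian motion,
\emph{Electronic Journal of Probability} 26 (2021), no. 61, 1--39.

\bibitem{Biggins12}
J. D. Biggins,
Spreading speeds in reducible multitype branching random walk,
\emph{Annals of Applied Probability} 22 (2012), 1778--1821.

\bibitem{BoMa05}
T. Bodineau and J. Martin,
A universality property for last-passage percolation paths close to the axis,
\emph{Electronic Communications in Probability} 10 (2005), 105--112.

\bibitem{Bramson78}
M. Bramson,
Maximal displacement of branching Brownian motion,
\emph{Communications on Pure and Applied Mathematics} 31 (1978), 531--581.

\bibitem{CD20}
J. \v Cern\'y and A. Drewitz,
Quenched invariance principles for the maximal particle in branching random walk in random environment and the parabolic Anderson model,
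\emph{Annals of Probability} 48 (2020), 94--146.

\bibitem{CY11}
F. Comets and N. Yoshida,
Branching random walks in space-time random environment: survival probability, global and local growth rates,
\emph{Journal of Theoretical Probability} 24 (2011), 657--687.

\bibitem{DOV}
D. Dauvergne, J. Ortmann and B. Vir\'ag,
The directed landscape,
\emph{Acta Mathematica} 229 (2022), 201--285.

\bibitem{DV21}
D. Dauvergne and B. Vir\'ag,
The scaling limit of the longest increasing subsequence,
arXiv:2104.08210.

\bibitem{DZ26}
D. Dauvergne and L. Zhang,
The directed landscape in half-space,
arXiv:2604.10020.

\bibitem{GTW01}
J. Gravner, C. A. Tracy and H. Widom,
Limit theorems for height fluctuations in a class of discrete space and time growth models,
\emph{Journal of Statistical Physics} 102 (2001), 1085--1132.

\bibitem{GLD12}
T. Gueudr\'e and P. Le Doussal,
Directed polymer near a hard wall and KPZ equation in the half-space,
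\emph{Europhysics Letters} 100 (2012), 26006.

\bibitem{Joh00}
K. Johansson,
Shape fluctuations and random matrices,
\emph{Communications in Mathematical Physics} 209 (2000), 437--476.

\bibitem{Joh03}
K. Johansson,
Discrete polynuclear growth and determinantal processes,
\emph{Communications in Mathematical Physics} 242 (2003), 277--329.

\bibitem{KMT}
J. Koml\'os, P. Major and G. Tusn\'ady,
An approximation of partial sums of independent RV's, and the sample DF. II,
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 34 (1976), 33--58.

\bibitem{LS87}
S. P. Lalley and T. Sellke,
A conditional limit theorem for the frontier of a branching Brownian motion,
\emph{Annals of Probability} 15 (1987), 1052--1061.

\bibitem{LR10}
M. Ledoux and B. Rider,
Small deviations for beta ensembles,
\emph{Electronic Journal of Probability} 15 (2010), 1319--1343.

\bibitem{MaRen}
H. Ma and Y.-X. Ren,
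Double jump in the maximum of two-type reducible branching Brownian motion,
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 62 (2026), 1006--1038.

\bibitem{MM19}
B. Mallein and P. Mi\l o\'s,
Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment,
\emph{Stochastic Processes and their Applications} 129 (2019), 3239--3260.

\bibitem{Sep12}
T. Sepp\"al\"ainen,
Scaling for a one-dimensional directed polymer with boundary conditions,
\emph{Annals of Probability} 40 (2012), 19--73.

\bibitem{SW69}
W. L. Smith and W. E. Wilkinson,
On branching processes in random environments,
\emph{Annals of Mathematical Statistics} 40 (1969), 814--827.

\bibitem{Stavrianidi}
A. Stavrianidi,
Long-time behavior for systems of Fisher--KPP type with interacting components,
arXiv:2605.27783.

\bibitem{Tanny77}
D. Tanny,
Limit theorems for branching processes in a random environment,
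\emph{Annals of Probability} 5 (1977), 100--116.

\bibitem{TRCS}
G. Tripathy, A. Rocco, J. Casademunt and W. van Saarloos,
Universality class of fluctuating pulled fronts,
\emph{Physical Review Letters} 86 (2001), 5215--5218.

\bibitem{Zhang25}
X. Zhang,
Convergence from the log-gamma polymer to the directed landscape,
arXiv:2505.05685.

\end{thebibliography}
\end{document}
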